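\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\G{\mathbb{G}}
\newcommand\HH{\mathbb{H}}
\newcommand\C{\mathrm{C}}
\newcommand\M{\mathrm{M}}
\newcommand\ltwo{\mathrm{L}^2}
\newcommand\complex{\mathbf{C}}
\newcommand\cop{\Gamma}
\newcommand\id{\mathrm{id}}
\newcommand\ot{\otimes}
\newcommand\col{\colon}
\newcommand\pair[1]{\langle\, #1\,\rangle}
\newcommand\set[2]{\{\,#1;\;#2\,\}}

\begin{document}

\title[Quantum subgroups and invariant subalgebras: a short proof]%
      {A short proof of the correspondence between compact quantum
       subgroups and left invariant C*-subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Salmi, the compact quantum subgroups of a co-amenable
locally compact quantum group $\G$ correspond bijectively to the non-zero,
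symmetric, left invariant C*-subalgebras of $\C_0(\G)$ that admit an
equivariant conditional expectation. We give a short proof based on the
multiplicative unitary, the co-unit and Peter--Weyl theory. The
co-amenability of compact quantum subgroups, originally deduced from
Tomatsu's theorem on amenable discrete quantum groups, is proved directly
by an estimate for characters.
\end{abstract}

\maketitle

\section{Introduction}

Lau and Losert \cite{lau-losert} proved that the non-zero C*-subalgebras
of $\C_0(G)$ stable under left translations by a locally compact group $G$
are precisely the algebras $\C_0(G/H)$ with $H$ a compact subgroup.
Salmi \cite[Theorem~13]{salmi} found a quantum version of this result.
For a co-amenable locally compact quantum group $\G$, the formula
\[
X = \set{x\in\C_0(\G)}{(\id\ot\pi)\cop(x) = x\ot 1}
\]
sets up a bijection between the compact quantum subgroups $(\HH,\pi)$ of
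$\G$ and the non-zero, symmetric, left invariant C*-subalgebras $X$ of
$\C_0(\G)$ that admit a conditional expectation $P$ with
$(\id\ot P)\cop = \cop P$. The symmetry condition comes from the work of
Tomatsu \cite{tomatsu:coideal}, who had obtained a similar correspondence
for compact~$\G$.

Our aim is to give a short proof of Salmi's theorem, which is
Theorem~\ref{thm:main} below. We use neither the Haar weights of $\G$,
nor its antipode, nor its dual. Apart from the basic properties of the
multiplicative unitary and the co-unit, we quote only the foundations of
the theory of compact quantum groups.

The deepest step in \cite{salmi} is the co-amenability of compact quantum
subgroups. It is obtained there by embedding the dual of $\HH$ in the
dual of $\G$ at the level of function algebras, restricting an invariant
mean, and applying Tomatsu's theorem that amenable discrete quantum groups
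have co-amenable duals \cite{tomatsu:amenable}. Salmi and Skalski
\cite{salmi-skalski} recast the correspondence in terms of idempotent
states, relying on this step. Kasprzak and Khosravi
\cite[Section~5]{kasprzak-khosravi} adapted the methods of \cite{salmi} to
the universal C*-algebra of an arbitrary locally compact quantum group.
In that generality, which we do not consider, one needs the universal
theory and results on lifting morphisms; see \cite{salmi-skalski2, dkss}.

We keep Salmi's two constructions but change the arguments in two places.
First, we prove the co-amenability of $\HH$ from Schur's lemma and the
orthogonality of characters. The argument is a quantum analogue of Herz's
majorisation principle \cite{herz}, followed by the usual proof of the
Kesten criterion, whose quantum form is due to Skandalis
\cite[Section~6]{banica} (see also \cite{bmt}). For compact $\G$ the result
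goes back to \cite[Lemma~2.11]{tomatsu:coideal}, and a proof by fusion
algebras is given in \cite[Proposition~2.8]{patri}.

Second, we get both halves of the bijection from one identity: $\epsilon P$
is the Haar state of the subgroup constructed from $X$. This replaces the
description of all states of that subgroup and the uniqueness theorem for
weight preserving expectations, both used in \cite{salmi}. The idea of
testing GNS-representations on $X$ is taken from \cite[Theorem~5]{salmi},
and that of recovering a subgroup from the null space of its Haar state
from \cite{fst, salmi-skalski}.

\section{Preliminaries}

Throughout, $\G$ is a co-amenable locally compact quantum group
\cite{kustermans-vaes}. We write $A = \C_0(\G)$ for its reduced C*-algebra,
which acts non-degenerately on $\ltwo(\G)$, and $K$ for the compact
operators on $\ltwo(\G)$. Tensor products of C*-algebras are minimal.
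Non-degenerate $*$-homomorphisms and slice maps are extended to multiplier
algebras by strict continuity.

The co-multiplication $\cop\col A\to\M(A\ot A)$ is a non-degenerate,
co-associative $*$-homomorphism, and each of $\cop(A)(A\ot1)$ and
$\cop(A)(1\ot A)$ spans a dense subspace of $A\ot A$. Consequently
$L_\mu = (\mu\ot\id)\cop$ and $(\id\ot\mu)\cop$ map $A$ into $A$ for every
$\mu\in A^*$. The multiplicative unitary $W\in\M(A\ot K)$ satisfies
\[
\cop(a) = W^*(1\ot a)W,\qquad (\cop\ot\id)W = W_{13}W_{23},
\]
and its slices $(\id\ot\omega)W$, $\omega\in K^*$, are dense in $A$.
Co-amenability means that there is a bounded functional $\epsilon$ on $A$,
the \emph{co-unit}, with
$(\epsilon\ot\id)\cop = (\id\ot\epsilon)\cop = \id$. The co-unit is a
$*$-homomorphism. A quantum group is co-amenable if and only if the
canonical map from its universal C*-algebra onto its reduced one is
injective \cite[Theorem~3.1]{bedos-tuset}.

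Let $\HH$ be a compact quantum group, with reduced and universal C*-algebras
$\C(\HH)$ and $\C^u(\HH)$. Its Haar state $h = h_\HH$ is faithful on
$\C(\HH)$ and satisfies
$(h\ot\id)\cop_\HH = (\id\ot h)\cop_\HH = h(\cdot)1$.
A \emph{representation} of $\HH$ on a Hilbert space $H$ is a unitary $v$ in
$\M(\C(\HH)\ot\mathcal{K}(H))$ such that
$(\cop_\HH\ot\id)v = v_{13}v_{23}$. An operator $T$ \emph{intertwines}
$v$ with $v'$ if $(1\ot T)v = v'(1\ot T)$. The character of a
finite-dimensional representation $v = (v_{ij})$ is $\chi_v = \sum_i v_{ii}$.
The tensor product $v_{12}v'_{13}$ has character $\chi_v\chi_{v'}$.
Choose representatives $u^\alpha$ of the irreducible representations, with
spaces $H_\alpha$ and characters $\chi_\alpha$. We need the following
standard facts \cite{woronowicz, maes-vandaele, timmermann}.

\begin{itemize}
\item[(C1)] Every representation is a direct sum of irreducible ones.
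These are finite-dimensional and satisfy Schur's lemma, and their matrix
coefficients span a dense subspace of $\C(\HH)$.
\item[(C2)] The multiplicity of $u^\alpha$ in a finite-dimensional
representation $v$ is $h(\chi_v\chi_\alpha^*)$. In particular,
$h(\chi_\beta\chi_\alpha^*) = \delta_{\alpha\beta}$.
\item[(C3)] Let $B$ be a non-zero unital C*-algebra with a unital,
co-associative $*$-homomorphism $B\to B\ot B$ satisfying the two density
conditions above. Then there are a compact quantum group $\HH$ and
surjective $*$-homomorphisms $\C^u(\HH)\to B\to\C(\HH)$ that preserve the
co-multiplications and compose to the canonical map.
\end{itemize}

A \emph{compact quantum subgroup} of $\G$ is a pair $(\HH,\pi)$, where $\HH$
is a compact quantum group and $\pi\col A\to\C^u(\HH)$ is a surjective
$*$-homomorphism preserving the co-multiplications. Two such pairs are
\emph{isomorphic} if $\pi' = \rho\pi$ for a $*$-isomorphism $\rho$, that is,
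if $\ker\pi = \ker\pi'$.

A C*-subalgebra $X$ of $A$ is \emph{left invariant} if
$L_\mu(X)\subseteq X$ for all $\mu\in A^*$, and \emph{symmetric} if
\[
W(x\ot1)W^*\in\M(X\ot K)\qquad(x\in X).
\]
A conditional expectation $P$ of $A$ onto $X$, that is, a projection of
norm one, is called \emph{equivariant} if $(\id\ot P)\cop = \cop P$. It is
enough to read this identity after multiplication by elements of $A\ot1$,
so no strict continuity of $P$ is presupposed. The following elementary
facts are well known (compare \cite[Section~1]{salmi-skalski}).

\begin{lemma}\label{lemma:P}
Suppose that $P$ is an equivariant conditional expectation of $A$ onto a
non-zero C*-subalgebra $X$. Then $\theta = \epsilon P$ is a state and
$P = (\id\ot\theta)\cop$. Moreover, $X$ contains an approximate identity of
$A$, and
\[
\M(X\ot K) = \set{z\in\M(A\ot K)}{(P\ot\id)z = z}.
\]
\end{lemma}

\begin{proof}
Applying $\id\ot\epsilon$ to the equivariance identity gives
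$P = (\id\ot\theta)\cop$. Hence the positive contraction $\theta$ has norm at
least $\|P\| = 1$ and is a state. If $(e_i)$ is an approximate identity of
$A$, then $\cop(e_i)\to1$ strictly, so $P(e_i)\to1$ strictly. Therefore
$\M(X\ot K)$ consists of the strict limits in $\M(A\ot K)$ of bounded nets
in $X\ot K$. The map $P\ot\id = (\id\ot\theta\ot\id)(\cop\ot\id)$ is strictly
continuous on bounded sets and projects $A\ot K$ onto $X\ot K$, so these
limits are exactly its fixed points.
\end{proof}

\section{The quantum subgroup determined by a subalgebra}

In this section $X$ is a non-zero, left invariant C*-subalgebra of $A$ with
an equivariant conditional expectation $P$. Let $J_X$ be the closed ideal
of $A$ generated by $X\cap\ker\epsilon$, and let $\pi_X\col A\to A/J_X$ be
the quotient map. The first result is the construction of
\cite[Theorem~2]{salmi}. Its last step uses Theorem~\ref{thm:coamen}, which
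is proved independently in the next section.

\begin{theorem}\label{thm:subgroup}
There is a compact quantum group $\HH_X$ such that
$\C^u(\HH_X) = A/J_X = \C(\HH_X)$ and $(\HH_X,\pi_X)$ is a compact quantum
subgroup of\/ $\G$. Moreover,
\begin{equation}\label{eq:trivial}
\pi_X(x) = \epsilon(x)1\qquad(x\in X).
\end{equation}
\end{theorem}

\begin{proof}
Put $B = A/J_X$. The co-unit factors through $B$, so $B\ne0$. The subspace
$\pi_X(X)$ has dimension at most one, and by Lemma~\ref{lemma:P} it contains
an approximate identity of $B$. So $B$ is unital, $\pi_X(X) = \complex1$,
and \eqref{eq:trivial} follows.

For $x\in X$ and $\mu\in A^*$, left invariance now gives
$\pi_X(L_\mu x) = \epsilon(L_\mu x)1 = \mu(x)1$. In other words,
$(\id\ot\pi_X)\cop(x) = x\ot1$. Thus the $*$-homomorphism
$(\pi_X\ot\pi_X)\cop$ vanishes on $X\cap\ker\epsilon$, and hence on $J_X$.
The induced map $B\to B\ot B$ is unital and inherits co-associativity and
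the density conditions from $\cop$. By (C3) we obtain surjections
$\C^u(\HH_X)\to B\to\C(\HH_X)$. By Theorem~\ref{thm:coamen}, $\HH_X$ is
co-amenable, so both are isomorphisms.
\end{proof}

The symmetry of $X$ is needed only to identify the Haar state of $\HH_X$.

\begin{theorem}\label{thm:haar}
If $X$ is symmetric, then $\epsilon P = h_{\HH_X}\pi_X$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the GNS-representation of $\theta = \epsilon P$, with cyclic
vector $\Omega$. Take $y\in X\cap\ker\epsilon$ and put
$z = W(y^*y\ot1)W^*$. By symmetry and Lemma~\ref{lemma:P}, we have
$(P\ot\id)z = z$. Since $\epsilon\ot\id$ is multiplicative,
\[
(\theta\ot\id)z = (\epsilon\ot\id)z = 0.
\]
Therefore, for every $\xi\in\ltwo(\G)$,
\[
\bigl\|(\sigma(y)\ot1)\,(\sigma\ot\id)(W^*)\,(\Omega\ot\xi)\bigr\|^2
= \pair{((\theta\ot\id)z)\xi\mid\xi} = 0.
\]
It follows that $\sigma(y)\sigma(a)\Omega = 0$ whenever $a$ is a slice of
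$W^*$ by a functional $\pair{\cdot\,\xi\mid\eta}$. Such slices span a dense
subspace of $A$, so $\sigma(y) = 0$.

Hence $J_X\subseteq\ker\sigma$, and $\theta = \theta'\pi_X$ for a state
$\theta'$ of $\C(\HH_X)$. For $a\in A$, equation \eqref{eq:trivial} gives
\[
\theta(a)1 = \pi_X(P(a)) = (\id\ot\theta')\cop_{\HH_X}(\pi_X(a)).
\]
Apply $h_{\HH_X}$ and use its invariance to get
$\theta(a) = h_{\HH_X}(\pi_X(a))$.
\end{proof}

\section{Co-amenability passes to compact quantum subgroups}

Let $\HH$ be a compact quantum group and $U$ a representation of $\HH$ on a
Hilbert space $H$. By (C1) we may write
$H = \bigoplus_\alpha E_\alpha\ot H_\alpha$, where $U$ acts as $u^\alpha$ on
$H_\alpha$ and trivially on the multiplicity space $E_\alpha$. Let $p_\alpha$
be the projection onto $E_\alpha\ot H_\alpha$. The following estimate is a
consequence of Schur's lemma, in the manner of the Wigner--Eckart theorem.

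\begin{lemma}\label{lemma:blocks}
Suppose that $u$ is a representation of\/ $\HH$ on $\complex^n$ and that
$T = (T_{ij})$ is a contraction on $H\ot\complex^n$ intertwining $U_{12}$
with $U_{12}u_{13}$. Then $t = \sum_i T_{ii}$ satisfies
\[
\|p_\beta\, t\, p_\alpha\|\le h(\chi_\beta\chi_u\chi_\alpha^*)
\qquad\text{for all $\alpha$ and $\beta$.}
\]
\end{lemma}

\begin{proof}
By (C2), the right-hand side is the multiplicity $m$ of $u^\alpha$ in
$u^\beta_{12}u_{13}$. Choose isometric intertwiners
$w_1,\dots,w_m\col H_\alpha\to H_\beta\ot\complex^n$ whose ranges are
orthogonal and span the $\alpha$-isotypic component. Write
$w_k\eta = \sum_i w_{ki}\eta\ot e_i$, where $(e_i)$ is the standard basis
of $\complex^n$.

The block
\[
T' = (p_\beta\ot1)T(p_\alpha\ot1)\col
E_\alpha\ot H_\alpha\ot\complex^n\to E_\beta\ot H_\beta\ot\complex^n
\]
is an intertwiner whose domain carries a multiple of $u^\alpha$. Its range
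thus lies in the $\alpha$-isotypic component, which means that
$T' = \sum_k(1\ot w_kw_k^*)T'$. By Schur's lemma, the contraction
$(1\ot w_k^*)T'$ has the form
\[
\zeta\ot\eta\ot e_j\mapsto t_{kj}\zeta\ot\eta,
\]
where the operators $t_{kj}\col E_\alpha\to E_\beta$ form a row
$(t_{k1},\dots,t_{kn})$ of norm at most~$1$. Hence
$p_\beta T_{ij}p_\alpha = \sum_k t_{kj}\ot w_{ki}$, and
\[
p_\beta\,t\,p_\alpha = \sum_{k=1}^m\,\sum_{i=1}^n(t_{ki}\ot1)(1\ot w_{ki}).
\]
Each of the $m$ inner sums is a contractive row multiplied by an isometric
column, so it has norm at most $1$.
\end{proof}

We can now give a direct proof of \cite[Theorem~8]{salmi}.

\begin{theorem}\label{thm:coamen}
If there is a surjective $*$-homomorphism $\pi\col A\to\C(\HH)$ preserving
the co-multiplications, then $\HH$ is co-amenable. This applies to every
compact quantum subgroup of\/ $\G$, after composition with the map
$\C^u(\HH)\to\C(\HH)$.
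\end{theorem}

\begin{proof}
The unitary $U = (\pi\ot\id)W$ is a representation of $\HH$ on $\ltwo(\G)$,
and $U^*(1\ot a)U = (\pi\ot\id)\cop(a)$ for $a\in A$. Fix a representation
$u$ of $\HH$ on $\complex^n$. Since $\pi$ is surjective, there is a
contraction $b = (b_{ij})$ in $M_n(A)$ with $\pi(b_{ij}) = u_{ij}$. Put
$v = U_{12}$ and $v' = U_{12}u_{13}$, and average $b$ to the contraction
\[
T = (h\ot\id)\bigl(v'^*(1\ot b)v\bigr)
\]
on $\ltwo(\G)\ot\complex^n$. By the invariance of $h$,
\[
1\ot T = (h\ot\id\ot\id)(\cop_\HH\ot\id)\bigl(v'^*(1\ot b)v\bigr)
= v'^*(1\ot T)v,
\]
so $T$ intertwines $v$ with $v'$. Its entries are
$T_{ij} = \sum_k L_{\mu_{ki}}(b_{kj})$, where
$\mu_{ki} = h(u_{ki}^*\pi(\cdot))$. Therefore $T_{ij}\in A$ and
\[
\epsilon(T_{ij}) = \sum_k h(u_{ki}^*u_{kj}) = \delta_{ij}.
\]
In particular, $t = \sum_i T_{ii}$ satisfies $\epsilon(t) = n$.

Let $\xi\in\ltwo(\G)$ be a unit vector with only finitely many $p_\alpha\xi$
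non-zero, and put $c = \sum_\alpha\|p_\alpha\xi\|\chi_\alpha$. By (C2) we
have $h(cc^*) = 1$, so $h(c\,\cdot\,c^*)$ is a state of $\C(\HH)$.
Lemma~\ref{lemma:blocks} gives
\[
|\pair{t\xi\mid\xi}|
\le\sum_{\alpha,\beta}\|p_\beta\xi\|\,\|p_\alpha\xi\|\,
      h(\chi_\beta\chi_u\chi_\alpha^*)
= h(c\chi_uc^*).
\]
As $n = \epsilon(\operatorname{Re}t)$ lies in the spectrum of
$\operatorname{Re}t$, the supremum of the left-hand side over these $\xi$ is
at least $n$. By weak* compactness, some state $\varphi$ of $\C(\HH)$ has
$\varphi(\chi_u)\ge n$. The matrix $(\varphi(u_{ij}))$ is then a contraction
with trace at least $n$, so it is the identity.

We have shown that the weak* compact set $S_u$ of states $\varphi$ with
$\varphi(u_{ij}) = \delta_{ij}$ is non-empty. Since
$S_u\cap S_{u'} = S_{u\oplus u'}$, some state belongs to every $S_u$. This
state satisfies the co-unit identities on all matrix coefficients, and hence
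on $\C(\HH)$ by (C1).
\end{proof}

When $\G$ is the dual of an amenable group $G$ and $\HH$ is the dual of a
discrete quotient $G/N$, the passage from $\xi$ to $c$ replaces a function on
$G$ by its $\ltwo$-norms over the cosets of $N$. This is Herz's device.

\section{The subalgebra determined by a quantum subgroup}

Let $(\HH,\pi)$ be a compact quantum subgroup of $\G$. By
Theorem~\ref{thm:coamen} we may identify $\C^u(\HH)$ with $\C(\HH)$. Put
$\gamma = (\id\ot\pi)\cop$ and define
\[
X_\HH = \set{x\in A}{\gamma(x) = x\ot1},\qquad
P_\HH = (\id\ot h)\gamma = (\id\ot h\pi)\cop.
\]
Since $\gamma$ is a $*$-homomorphism, $X_\HH$ is a C*-subalgebra of $A$.
It depends only on the isomorphism class of $(\HH,\pi)$. The next result is
\cite[Theorem~10]{salmi}; for the computation of symmetry, compare
\cite[Theorem~5.7]{kasprzak-khosravi}.

\begin{theorem}\label{thm:subalgebra}
The C*-subalgebra $X_\HH$ is non-zero, left invariant and symmetric, and
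$P_\HH$ is an equivariant conditional expectation onto it.
\end{theorem}

\begin{proof}
The contraction $P_\HH$ maps $A$ into $A$ and fixes $X_\HH$ pointwise. It is
non-zero because $\epsilon P_\HH = h\pi$. From
$(\gamma\ot\id)\gamma = (\id\ot\cop_\HH)\gamma$ and the invariance of $h$ we
get $\gamma(P_\HH(a)) = P_\HH(a)\ot1$ for all $a\in A$. So $P_\HH$ is a
conditional expectation onto $X_\HH\ne0$. Co-associativity shows that
$P_\HH$ is equivariant. It therefore commutes with every $L_\mu$, and
$X_\HH$ is left invariant.

Let $x\in X_\HH$ and $z = W(x\ot1)W^*$. With $U = (\pi\ot\id)W$, we have
$(\gamma\ot\id)W = W_{13}U_{23}$, so
\[
(\gamma\ot\id)z = W_{13}U_{23}(x\ot1\ot1)U_{23}^*W_{13}^* = z_{13}.
\]
Applying $h$ to the middle leg gives $(P_\HH\ot\id)z = z$. By
Lemma~\ref{lemma:P}, $z\in\M(X_\HH\ot K)$.
\end{proof}

\section{The correspondence}

It remains to observe that the two constructions undo each other. Both
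directions follow from Theorem~\ref{thm:haar}.

\begin{theorem}[Salmi]\label{thm:main}
Let $\G$ be a co-amenable locally compact quantum group. The map
$(\HH,\pi)\mapsto X_\HH$ is a bijection from the isomorphism classes of
compact quantum subgroups of\/ $\G$ onto the non-zero, symmetric, left
invariant C*-subalgebras $X$ of\/ $\C_0(\G)$ that admit a conditional
expectation $P\col\C_0(\G)\to X$ with $(\id\ot P)\cop = \cop P$. Its inverse
is $X\mapsto(\HH_X,\pi_X)$.
\end{theorem}

\begin{proof}
Both maps are well defined by Theorems~\ref{thm:subgroup}
and~\ref{thm:subalgebra}. Given $X$ and $P$ as in the statement,
Lemma~\ref{lemma:P} and Theorem~\ref{thm:haar} show that
\[
P = (\id\ot\epsilon P)\cop = (\id\ot h_{\HH_X}\pi_X)\cop = P_{\HH_X}.
\]
Comparing ranges, we obtain $X = X_{\HH_X}$.

Given $(\HH,\pi)$, apply Theorem~\ref{thm:haar} to $X = X_\HH$ and
$P = P_\HH$. It yields $h_\HH\pi = \epsilon P = h_{\HH_X}\pi_X$. Both Haar
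states are faithful, so
\[
\ker\pi = \set{a\in A}{\epsilon P(a^*a) = 0} = \ker\pi_X.
\]
Thus $(\HH,\pi)$ and $(\HH_X,\pi_X)$ are isomorphic.
\end{proof}

This is the same bijection as in \cite{salmi}. Indeed, the subalgebra
attached there to $\HH$ is the range of $P_\HH$. The ideal attached there to
$X$ is the common kernel of the non-degenerate representations of $A$ that
restrict to $\epsilon(\cdot)1$ on $X$, which equals $J_X$ by
\eqref{eq:trivial}.

\end{document}
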